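\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\af}{\mathfrak{a}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eh}{\widehat{\mathbf{e}}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Katth\"an's non-Golod ring]{A short proof that Katth\"an's ring has a trivial product but is not Golod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Katth\"an found a monomial ring which is not Golod although the product in its Koszul homology is trivial.
	We prove this theorem by hand, for the original ring and over every field.
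	The proof takes place in the Koszul complex and rests on one elementary lemma about the choice of representing cycles.
	It needs neither a free resolution nor simplicial cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\af$ be a monomial ideal, containing no variable, in a polynomial ring $S$ in $n$ variables over a field $\kk$.
Write $K_R$ for the Koszul complex of $R := S/\af$.
An inequality of Serre states that, coefficient by coefficient,
\[
	\sum_{j \geq 0} \dim_\kk \Tor^R_j(\kk,\kk)\, s^j \;\leq\; \frac{(1+s)^n}{1-\sum_{j\geq 1} \dim_\kk H_j(K_R)\, s^{j+1}},
\]
and one calls $R$ \emph{Golod} when the two sides agree.
By Golod's theorem \cite{Gol62}, this happens exactly when the classes of positive degree in $H_*(K_R)$ have vanishing products and vanishing higher Massey products.
The first of these two conditions is expressed by saying that the product is \emph{trivial}.

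Berglund and J\"ollenbeck \cite[Theorem 5.1]{BJ07} asserted that, for monomial rings, a trivial product already forces the Golod property.
Katth\"an \cite[Theorem 3.1]{Kat17} disproved this by an ideal with eight generators in five variables, whose final form incorporates a simplification by Roos.
The purpose of this article is to give a short and self-contained proof of Katth\"an's result, which is stated as Theorem~\ref{thm:main} below.

The proof in \cite{Kat17} first determines the minimal free resolution of $R$.
A cellular candidate is checked by computer over $\mathbb{Q}$ and is carried over to other fields by a topological argument.
The possible products are then located in the Betti table, and the Massey product is translated into a simplicial cochain, which is again tested by computer.
Later, Limonchenko and Panov \cite{LP22} derived from the example a minimally non-Golod simplicial complex on nine vertices and wrote down a monomial Koszul cycle representing its Massey product.
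The cycle $\omega$ used below is the depolarization of theirs.
For the triviality of the product they appeal to its simplicial description, and they record the required cohomology of induced subcomplexes without derivation.

Our argument avoids these computations.
After discarding one multidegree which carries no homology, we show that any two multihomogeneous classes of positive degree have representatives whose product is zero \emph{in $K_R$ itself}.
Up to symmetry there are just three cases.
The Massey product is then seen to be nonzero from the boundary of a single element.

The idea of annihilating products by controlling the coefficients of cycles is due to Herzog and Huneke \cite{HH13}; see also \cite{HM18,BCD26}, and \cite{DDS19,Zor24} for criteria in terms of colon ideals.
We obtain this control from Lemma~\ref{lem:rep}, for which we claim no originality: a normalization of cycles of the same kind occurs in Popescu's work \cite[Section 1]{Pop05}.
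Our contribution is the observation that this lemma suffices for the example, provided that the representative of each factor is allowed to depend on the other factor.

Section~\ref{sec:prelim} fixes the conventions and contains the lemma.
The theorem is proved in Section~\ref{sec:example}, and Section~\ref{sec:remark} comments on the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ternary Massey products}
Let $A$ be a differential graded algebra (DGA), and let $h_1,h_2,h_3 \in H_1(A)$ satisfy $h_1h_2 = h_2h_3 = 0$.
Choose cycles $c_i$ representing $h_i$, and elements $p,q \in A_3$ with $\partial p = c_1c_2$ and $\partial q = c_2c_3$.
Then $pc_3 + c_1q$ is a cycle, and the Massey product $\mu_3(h_1,h_2,h_3) \subseteq H_4(A)$ is the set of the classes of all cycles obtained in this way.
We use two classical facts.
\begin{itemize}
	\item The set $\mu_3(h_1,h_2,h_3)$ is a coset of $h_1 H_3(A) + H_3(A) h_3$, see \cite{May69}.
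	In particular, it has only one element if the product in $H_*(A)$ is trivial.
	\item If $R$ is Golod and $A = K_R$, then $0 \in \mu_3(h_1,h_2,h_3)$, see \cite{Gol62} or \cite[\S 5.2]{Avr98}.
\end{itemize}

\subsection{Computing products via the Koszul complex}
Write $G(\af)$ for the set of minimal monomial generators of $\af$.
The complex $K := K_R$ is the exterior algebra over $R$ on symbols $e_t$, one for each variable $t$, with $\partial e_t = t$.
It has a $\kk$-basis consisting of the elements $m e_F$, where $m$ is a monomial outside $\af$ and $e_F$ is the ordered product of the $e_t$ for $t$ in a set $F$ of variables.
We write multidegrees as monomials, so that $m e_F$ has multidegree $m \prod_{t \in F} t$.
The subcomplex of multidegree $v$ is denoted by $K_v$.

\begin{lemma}\label{lem:rep}
	Let $h \in H_*(K_v)$ and let $t$ be any variable dividing $v$.
	Then $h$ is represented by a cycle of the form
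	\[ \sum_g \frac{g}{t}\, e_t f_g \qquad \text{with } f_g \in K_{v/g}, \]
	where $g$ runs through those elements of $G(\af)$ which divide $v$ but not $v/t$.
\end{lemma}
\begin{proof}
	Let $c \in K_v$ represent $h$.
	Each term of $c$ contains $e_t$ or $t$, so $c = e_t p + t q$ with $p,q \in K_{v/t}$.
	Hence $h$ is also represented by $c - \partial(e_t q) = e_t(p + \partial q)$.
	Write this cycle as $e_t f$, where $f \in K_{v/t}$ does not involve $e_t$.
	Taking the terms without $e_t$ in $0 = \partial(e_t f) = tf - e_t \partial f$, we get $tf = 0$.

	So if a basis element $m e_F$ occurs in $f$, then some $g \in G(\af)$ divides $tm$, but it does not divide $m$.
	Now $tm$ divides $v$, and both have the same exponent of $t$ because $t \notin F$.
	Therefore $g$ divides $v$ but not $v/t$, and $g/t$ divides $m$.
\end{proof}

Two known facts follow at once (for the second one, compare \cite[Lemma 2.4]{Kat17}).

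\begin{corollary}\label{cor:deg}
	Let $h \in H_*(K_v)$ and $h' \in H_*(K_w)$.
	\begin{enumerate}
		\item If $h \neq 0$, then $v$ is a least common multiple of elements of $G(\af)$.
		\item If $v$ and $w$ are not coprime, then $hh' = 0$.
	\end{enumerate}
\end{corollary}
\begin{proof}
	(1) The sum in Lemma~\ref{lem:rep} cannot be empty, so each variable of $v$ attains its full exponent in some generator dividing $v$.
	(2) If $t$ divides $v$ and $w$, then both classes are represented by multiples of $e_t$, and $e_t^2 = 0$.
\end{proof}

\section{Discussion of the example}\label{sec:example}

We keep the names given to the generators in \cite{Kat17}.

\begin{theorem}[Katth\"an]\label{thm:main}
	Over an arbitrary field $\kk$, consider the ideal $\af$ of $S = \kk[x_1,x_2,y_1,y_2,z]$ generated by
	\begin{align*}
		m_{a} &= x_1x_2^2, & m_{ab} &= x_1x_2y_1y_2, & m_{ab\#c} &= x_1y_1z,\\
		m_{b} &= y_1y_2^2, & m_{bc} &= y_2^2z^2,     & m_{bc\#a} &= x_2^2y_2^2z,\\
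		m_{c} &= z^3,      & m_{ca} &= x_2^2z^2,
	\end{align*}
	and put $R = S/\af$. Then $H_*(K_R)$ has a trivial product.
	On the other hand, for the cycles
	\[ \alpha := x_1x_2\,e_{x_2}, \qquad \beta := y_1y_2\,e_{y_2}, \qquad \gamma := z^2 e_z \]
	belonging to $m_a$, $m_b$ and $m_c$, the Massey product $\mu_3([\alpha],[\beta],[\gamma])$ consists of one nonzero class.
	In particular, $R$ is not Golod.
\end{theorem}

\begin{proof}
	The ideal is symmetric under the exchange of $x_1,x_2$ with $y_1,y_2$.
	The complex $K_{m_b}$ has the basis $\beta$, $\beta' := y_2^2 e_{y_1}$ and $\eta := y_2 e_{y_1}e_{y_2}$.
	Since $m_{ab}$ and $m_{bc}$ vanish in $R$, we have
	\begin{equation}\label{eq:rel}
		\partial \eta = \beta - \beta', \qquad \alpha\beta = 0, \qquad \beta'\gamma = 0.
	\end{equation}

	\medskip\noindent\emph{The product is trivial.}
	Let $h \in H_*(K_v)$ and $h' \in H_*(K_w)$ be nonzero classes of positive homological degree, so that $v,w \neq 1$.
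	By Corollary~\ref{cor:deg}, both $v$ and $w$ are least common multiples of generators, and we may assume that they are coprime.
	Then one of them, say $v$, is not divisible by $z$, and thus it is a least common multiple of some of $m_a, m_b, m_{ab}$.
	Up to symmetry, $v$ is one of $m_a$, $m_{ab}$, $y_2m_{ab}$ and $m_am_b$.

	The last of these carries no homology.
	Indeed, for $v = m_am_b$, Lemma~\ref{lem:rep} with $t = x_2$ represents $h$ by a cycle in $\alpha K_{m_b}$.
	By \eqref{eq:rel}, this space is spanned by $\alpha\eta$ and its boundary $\alpha\beta' = x_1x_2y_2^2\, e_{x_2}e_{y_1} \neq 0$, so all of its cycles are boundaries.

	For the other values of $v$, we apply Lemma~\ref{lem:rep} to $h$ with a variable $t$ and to $h'$ with a variable $t'$.
	It suffices to choose them so that $(g/t)(g'/t') \in \af$ for all generators $g$ and $g'$ occurring in the two sums.
	\begin{enumerate}
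		\item Let $v = m_a$ and $z \nmid w$. Then $w = m_b$.
		Take $t = x_2$ and $t' = y_2$. Here $g = m_a$ and $g' = m_b$, and
		\[ x_1x_2 \cdot y_1y_2 = m_{ab}. \]
		\item Let $v = m_a$ and $z \mid w$.
		Take $t = x_1$ and $t' = z$. Here $g = m_a$, and $g' \in \{m_{bc}, m_c\}$ because $g'$ involves $z$ but neither $x_1$ nor $x_2$. We have
		\[ x_2^2 \cdot y_2^2z = m_{bc\#a} \qquad\text{and}\qquad x_2^2 \cdot z^2 = m_{ca}. \]
		\item Let $v = m_{ab}$ or $v = y_2m_{ab}$. Then $w = m_c$.
		Take $t = x_2$ and $t' = z$. Here $g = m_{ab}$ and $g' = m_c$, and
		\[ x_1y_1y_2 \cdot z^2 = y_2z\, m_{ab\#c}. \]
	\end{enumerate}
	Hence $hh' = 0$ in every case.

	\medskip\noindent\emph{The Massey product is nonzero.}
	By \eqref{eq:rel} we have $\alpha\beta = 0$ and $\beta\gamma = \partial(\eta\gamma)$.
	So $\mu_3([\alpha],[\beta],[\gamma])$ contains the class of
	\[ \omega := \alpha\eta\gamma = x_1x_2y_2z^2\, e_{x_2}e_{y_1}e_{y_2}e_z, \]
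	and it contains nothing else, as the product is trivial.
	In the multidegree $m_am_bm_c$ of $\omega$, the elements of homological degree $5$ are the scalar multiples of
	$\theta := x_2y_2z^2\, e_{x_1}e_{x_2}e_{y_1}e_{y_2}e_z$, and
	\[ \partial\theta = \omega + x_2y_1y_2z^2\, e_{x_1}e_{x_2}e_{y_2}e_z. \]
	No generator of $\af$ divides $x_1x_2y_2z^2$ or $x_2y_1y_2z^2$, so the two summands are distinct basis elements of $K$.
	Thus $\omega$ is not a multiple of $\partial\theta$, that is, $[\omega] \neq 0$.
\end{proof}

\begin{remark}
	In \cite{Kat17} the Massey product is written in terms of the Taylor resolution $T$ of $R$, using the quasi-isomorphisms of DGAs
	\[ T \otimes_S \kk \longleftarrow T \otimes_S K_S \longrightarrow K_R. \]
	The two statements agree.
	For $m \in G(\af)$, let $\mathbf{e}_m \in T_1$ be the basis element with boundary $m$, and let $t$ be a variable dividing $m$.
	The cycle $\mathbf{e}_m \otimes 1 - 1 \otimes (m/t)e_t$ is mapped to $\eh_m := \mathbf{e}_m \otimes 1$ on the left and to $-(m/t)e_t$ on the right.
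	Quasi-isomorphisms of DGAs preserve Massey products \cite[Theorem 1.5]{May69}, so $\mu_3([\eh_{m_a}],[\eh_{m_b}],[\eh_{m_c}])$ corresponds to $\{-[\omega]\}$ and is nonzero.
\end{remark}

\section{Remarks}\label{sec:remark}

\subsection{The source of the Massey product}
If a basis of $H_{\geq 1}(K_R)$ could be represented by cycles with all pairwise products zero, then $R$ would be Golod; this is the criterion used in \cite{HH13}.
In the example, the representatives cannot be chosen once and for all.
The class belonging to $m_b$ annihilates $\alpha$ when it is written as $\beta$, and it annihilates $\gamma$ when it is written as $\beta'$.
The element $\eta$ passes from one choice to the other, and the Massey product $[\alpha\eta\gamma]$ records the discrepancy.

\subsection{Other coefficients}
No step in the proofs of Lemma~\ref{lem:rep} and Theorem~\ref{thm:main} divides by a scalar.
The triviality of the product and the non-vanishing of the Massey product therefore hold with $\kk$ replaced by any nonzero commutative ring, for instance by $\mathbb{Z}$.

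\end{document}
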